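\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ah}{a_{\mathrm{hom}}}
\newcommand{\uh}{u_{\mathrm{hom}}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\E}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!| #1|\!|\!|}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step~#1. #2.}}

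\title[The sharp rate of homogenization for degenerate coefficients]{The sharp rate of stochastic homogenization for degenerate and unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the operator $-\nabla\cdot a\nabla$ on $\R^d$ for a symmetric stationary coefficient field with a finite range of dependence, assuming only that $|a|$ has a moment of order $p>1$ and $|a^{-1}|$ a moment of order $q>1$. For every $(d,p,q)$ we determine the best exponent of convergence of the two-scale expansion in the energy norm. It equals $\min\{1,\beta\}$, where $\beta=(1-\frac1p)/(\frac1p+\frac1q-\frac2{d-1})_+$. In particular, the rates of the uniformly elliptic theory hold if $\frac2p+\frac1q<\frac{d+1}{d-1}$ and fail in general under the reverse strict inequality. Third moments suffice in all dimensions. The result includes coefficient fields for which large-scale regularity is false, and the proof uses none.
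\end{abstract}
\maketitle

\section{Introduction and main results}

How fast does $-\nabla\cdot a(\frac\cdot\delta)\nabla$ homogenize if uniform ellipticity is replaced by moment bounds on $a$ and $a^{-1}$? For uniformly elliptic fields with short-range correlations, the error of the two-scale expansion has the optimal order $\delta$ if $d\ge3$, and $\delta|\log\delta|^{1/2}$ if $d=2$ \cite{AKM17,AKM19,GO15,GNO21}. Bella and Kniely \cite{BK22} carried part of this theory over to degenerate fields, with rates that depend on a small hole-filling exponent. In this paper we find the sharp exponent for all pairs of moments, within the following class of ensembles.

\begin{definition}[Admissible ensembles]\label{def:ens}
Let $d\ge2$, $p,q\in(1,\infty)$ and $K\ge1$. An ensemble $\E\cdot$ of symmetric, a.e.\ positive definite fields $a:\R^d\to\R^{d\times d}$ is \emph{admissible} if
\begin{itemize}
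\item it is invariant under translations by $\Z^d$,
\item the restrictions of $a$ to any two sets at distance at least $1$ are independent,
\item the functions $\mu:=|a|$ and $\lambda:=|a^{-1}|^{-1}$ satisfy $\E{\int_{[0,1]^d}\mu^p+\lambda^{-q}}\le K$.
\end{itemize}
\end{definition}

No relation between $p$ and $q$ is imposed. The condition $\frac1p+\frac1q<\frac2d$ appears in the invariance principles of \cite{ADS15,CD16} and in the large-scale regularity theory of Bella, Fehrman, and Otto \cite{BFO18}. The latter is quantified in \cite{BK22} under a spectral gap inequality and stretched exponential moment bounds. Bella and Sch\"affner \cite{BS21} showed that the threshold for local boundedness is in fact $\frac1p+\frac1q=\frac2{d-1}$. Corrector bounds with optimal scaling are known for log-normal fields \cite{CGQ24} and on percolation clusters \cite{Dar21}. Gloria and Qi \cite{GQ26}, improving on \cite{AN19}, proved them for independent conductances with $p=q\ge d+1$ sufficiently large, depending on the law. For fields of finite range, Armstrong, Kuusi, and Loher \cite{AK25,AKL26} obtain an algebraic rate with a small exponent under a coarse-grained ellipticity condition, which also yields large-scale regularity. To our knowledge, the dependence of the rate on $(p,q)$ has not been determined before.

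\begin{notation}
Distances in $\R^d$ refer to the maximum norm, with closed balls $B_r(x)$. For $z\in\Z^d$ and odd $r$, $Q_r(z)$ is the cube of side $r$ centered at $z$, and $\square_z:=Q_1(z)$. The center $0$ is omitted. We write $|F|_a^2:=F\cdot aF$,
\[
(F,G)_O:=\int_OF\cdot aG,\qquad \|F\|_{a,O}:=(F,F)_O^{1/2},
\]
and omit $O=\R^d$. For a random variable, $\|Y\|_k:=\E{|Y|^k}^{1/k}$. A field is \emph{stationary} if it is a function of $a$ that commutes with integer translations. For a stationary vector field, $\nn F:=\E{\|F\|_{a,\square}^2}^{1/2}$. We denote by $T_t$ the truncation to $[-t,t]$. On $\Z^d$, $D$ is the forward gradient, $D^*$ its adjoint, $\Delta:=-D^*D$, and $l_e(z):=e\cdot z$. Constants $C,c>0$ depend only on $d,p,q,K$ and on their subscripts.
\end{notation}

For a cube $Q$, let $H(Q)\subset W^{1,1}(Q)$ be the closure of the Lipschitz functions under $\|v\|_{L^1(Q)}+\|\nabla v\|_{a,Q}$, and $H_0(Q)$ the closure of those with compact support in the interior. All solutions are understood in these spaces. They are stable under truncations and under products of bounded elements, and bounded elements of $H_\loc$ with compact support are legitimate test functions.

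\begin{definition}[Corrector and two-scale error]
Let $\mathbf P$ be the $\nn\cdot$-closure of the gradients of bounded stationary $\psi\in H_\loc$ with $\nn{\nabla\psi}<\infty$. By truncation, the word ``bounded'' may be dropped. The \emph{corrector} $\phi_e$ is defined up to a constant by the requirement that $U_e:=e+\nabla\phi_e$ has minimal norm in $e+\mathbf P$. Then $U_e\perp\mathbf P$ and $\nabla\cdot aU_e=0$. The \emph{homogenized matrix} is given by $e'\cdot\ah e:=\E{(U_{e'},U_e)_\square}$ and satisfies $c\le\ah\le C$.

For $g\in C_c^\infty(\R^d)^d$, let $u_\delta$ and $\uh$ solve
\[
-\nabla\cdot a(\tfrac\cdot\delta)\nabla u_\delta=\nabla\cdot g=-\nabla\cdot\ah\nabla\uh ,
\]
with gradients in the respective energy closures of $\nabla C_c^\infty(\R^d)$. Summing over $i$, we set
\[
\Err_\delta(g):=\Big(\int\big|\nabla u_\delta-\partial_i\uh\,(e_i+\nabla\phi_{e_i})(\tfrac\cdot\delta)\big|_{a(\frac\cdot\delta)}^2\Big)^{\frac12}.
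\]
\end{definition}

The rate is expressed through
\begin{equation}\label{eq:beta}
\beta:=\frac{1-\frac1p}{\big(\frac1p+\frac1q-\frac2{d-1}\big)_+}\in(0,\infty],\qquad
\pi(R):=\begin{cases}R^{1-\beta},&\beta<1,\\ \log^{1/2}(1+R),&\beta=1\text{ or }d=2,\\ 1,&\beta>1\text{ and }d\ge3.\end{cases}
\end{equation}
Note that $\beta=\infty$ if $d=2$.

\begin{theorem}[Rate of the two-scale expansion]\label{thm:rate}
For every admissible ensemble, every $g\in C_c^\infty(\R^d)^d$ and every $\delta\in(0,\frac12]$,
\[
\E{\Err_\delta(g)}\le C_g\begin{cases}\delta^\beta,&\beta<1,\\ \delta|\log\delta|^{3/2},&\beta=1,\\ \delta,&\beta>1\text{ and }d\ge3,\\ \delta|\log\delta|^{1/2},&d=2.\end{cases}
\]
\end{theorem}

The last two lines are the rates of the uniformly elliptic theory. The first line cannot be improved either, even among deterministic periodic fields.

\begin{theorem}[Sharpness of the exponent]\label{thm:sharp}
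Let $\beta<1$, $K\ge K_0(d)$ and $\nabla\cdot g\not\equiv0$. For each sufficiently small $\delta$ there is an admissible $\Z^d$-periodic scalar field with $\Err_\delta(g)\ge c_g\delta^\beta$. There is also a single such field with $\Err_\delta(g)\ge c_g\delta^\beta|\log\delta|^{-3}$ for all sufficiently small $\delta$.
\end{theorem}

The condition $\beta>1$ for first-order convergence reads
\[
\frac2p+\frac1q<\frac{d+1}{d-1}.
\]
For $p=q$ this is $p>3\frac{d-1}{d+1}$. Thus $p=q>\frac32$ suffices in dimension three, and $3$ is the smallest exponent that works in all dimensions. The range reaches well beyond $\frac1p+\frac1q\le\frac2{d-1}$, outside of which the large-scale mean-value property of \cite{BFO18,BK22} can fail at every scale (Remark~\ref{rem:noreg}). The examples consist of thin conducting fibers in insulating shells. Such structures are a known source of irregular solutions \cite{FSS98}, of nonlocal effects \cite{BB98}, and of traps for random walks \cite{BCKW21}.

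We now state the three ingredients of Theorem~\ref{thm:rate}. Put
\[
\beta_0:=\min\{\beta,1+\tfrac1d\},\qquad\theta:=\frac{\beta_0}{1+\beta_0}\in(0,1).
\]
The first ingredient links the medium to the lattice $\Z^d$. It combines the coarsening over good cubes of Armstrong and Dario \cite{AD18} with cut-off functions that vary only across well-chosen hypersurfaces, as in \cite{BS21}. Caccioppoli's inequality would require \eqref{eq:poinc} below with $\theta=1$. We have to work with less, and this is the source of the exponent $\beta$.

\begin{lemma}[Coarse variables]\label{lem:coarse}
There are stationary families, indexed by $z\in\Z^d$ and $1\le i\le d$, of numbers $N_z\ge100$, sites $z^*$, Lipschitz functions $\chi_z\ge0$ and vector fields $W_{z,i},V_{z,i}$ with the following properties. Write $B^z:=B_{N_z}(z)$ and
\begin{gather*}
[v](z):=\int_{\square_{z^*}}v,\qquad If:=\sum_zf(z)\chi_z,\qquad WG:=\sum_{z,i}G_i(z)W_{z,i},\qquad VG:=\sum_{z,i}G_i(z)V_{z,i},\\
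m_z:=1_{\square_{z^*}}+N_z^{d+1}\sum_i|W_{z,i}|_a^2,\qquad m:=\sum_zm_z .
\end{gather*}
\begin{enumerate}
\item We have $|N_y-N_z|\le\frac1{10}|y-z|$ and $\E{\exp(cN_0)}\le C$. The functions $\chi_z,m_z,V_{z,i}$ vanish outside $B^z$.
\item We have $I1=1$, $\nabla If=WDf$ and $D_i[v](z)=(V_{z,i},\nabla v)$ for $v\in H_\loc$.
\item We have $\int m_z+\int|V_{z,i}|_a^{2q}\le N_z^C$ and, for $v\in H(B^z)$,
\begin{equation}\label{eq:poinc}
\int|v-[v](z)|^{2\theta}m_z\le N_z^C\|\nabla v\|_{a,B^z}^{2\theta}.
\end{equation}
\item For $\rho\ge C$, on the event $\Omega_\rho:=\{N_z\le\max(\rho,|z|)^{1/2}\text{ for all }z\}$, the objects indexed by $|z|\le\rho$ coincide with measurable functions of $a|_{B_{3\rho}}$.
\end{enumerate}
\end{lemma}

The second ingredient is a rate with a small exponent, obtained by the subadditivity method of \cite{AS16,AKM19}. For a cube $Q=Q_r(z)$, let $\Pi_Q$ be the $(\cdot,\cdot)_Q$-orthogonal projection onto $\nabla H(Q)\ominus\nabla H_0(Q)$, the space of $a$-harmonic gradients. For $e,\xi\in\R^d$ set
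\[
J(Q;e,\xi):=|Q|^{-1}\|\Pi_Q(We-V\xi)\|_{a,Q}^2 .
\]

\begin{proposition}[A suboptimal rate]\label{prop:sub}
There is $\kappa=\kappa(d,p,q,K)\in(0,\frac14]$ such that $\|J(Q_r;e,\ah e)\|_k\le C_kr^{-8\kappa}$ for all $|e|\le1$, $k\ge2$ and $r\in3^{\mathbb N_0}$.
\end{proposition}

The third ingredient is the core of the paper. We fix $|e|\le1$, write $U=U_e=\nabla u$, and define the coarse flux $\mathsf j_i(z):=(W_{z,i},U)$. For stationary functions we set $\nn\psi_m:=\E{\int_\square\psi^2m}^{1/2}$.

\begin{proposition}[Bounded approximate correctors]\label{prop:corr}
For every dyadic $R\ge1$ there is a stationary $\tilde\varphi_R\in H_\loc$ with $|\tilde\varphi_R|\le R$ and
\begin{equation}\label{eq:approx}
R\,\nn{U-We-\nabla\tilde\varphi_R}+\nn{\tilde\varphi_R}_m\le C\pi(R).
\end{equation}
Moreover, there are stationary lattice fields $h,G,G'$ and $\sigma_{kl}=-\sigma_{lk}$ such that
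\begin{gather}
D[u]-e=Dh+G,\qquad(\mathsf j-\ah e)_k=\sum_lD_l^*\sigma_{kl}+G_k',\label{eq:pot}\\
\|h\|_2+\|\sigma\|_2+R\|G\|_2+R\|G'\|_2\le C\pi(R).\label{eq:potbound}
\end{gather}
\end{proposition}

Its proof alternates between two estimates. A linear one, based on massive correctors and the homogenization commutator \cite{AKM17,DGO20,GO15}, shows that the coarse fields $D[u]$ and $\mathsf j$ are better behaved, by a fixed power of the scale, than the approximation of $U$ already available. A nonlinear one, an iteration over level sets in the manner of De Giorgi, transfers the gain back to $U$ until the exponent $\min\{1,\beta\}$ is reached.

\begin{corollary}[Growth of the corrector]\label{cor:growth}
For $|e|\le1$ and $R\ge1$ we have $\E{\fint_{B_R}|\phi_e-\fint_{B_R}\phi_e|}\le C\pi(R)$. If $d\ge3$ and $\beta>1$, then $\phi_e$ can be chosen stationary with $\E{\int_\square|\phi_e|}\le C$.
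\end{corollary}

\begin{remark}
The exponents $p$ and $q$ enter the proofs only through local integrability. All upper bounds remain true, with constants depending on the law, if $\mu\in L^p_\loc$ and $\lambda^{-1}\in L^q_\loc$ almost surely and $\E{\int_\square\mu+\lambda^{-s}}<\infty$ for some $s>1$. On the other hand, we use symmetry, and the truncations restrict us to scalar equations. We do not treat the spectral gap ensembles of \cite{BK22}, we estimate only the mean of the error, and we do not claim that the logarithm for $\beta=1$ is optimal.
\end{remark}

\section{Coarse variables and a suboptimal rate}

\subsection{Proof of Lemma \ref{lem:coarse}: Construction of the coarse variables}

\begin{proof}
\emph{Step~1. Cut-off functions at good sites.} Call $z\in\Z^d$ \emph{good} if $\int_{B_2(z)}\mu^p+\lambda^{-q}\le M_0$, and \emph{bad} otherwise. Suppose that $0$ is good. Let $S_i$ be the set of $t\in[-2,2]$ for which the integral of $\mu^p+\lambda^{-q}$ over the slice $\Sigma=B_2\cap\{x_i=t\}$ is at most $2M_0$. Its complement in $[-2,2]$ has measure at most $\frac12$. Let $\eta^i$ be the Lipschitz function that equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$, and whose derivative on each of the two remaining intervals is a multiple of $1_{S_i}$. Then $\eta_0(x):=\prod_i\eta^i(x_i)$ satisfies $|\nabla\eta_0|_a^2\le C\mu\sum_i1_{S_i}(x_i)$.

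Let $w$ be Lipschitz with $\int_\square w=0$. Since $\|w\|_{W^{1,1}(B_2)}\le C\|\nabla w\|_{a,B_2}$, the same bound holds for the norms of $w$ in $L^{d/(d-1)}(B_2)$ and in $L^1(\Sigma)$. The inequality $\beta_0\le\beta$ means $\theta(1+\frac1q-\frac2{d-1})\le1-\frac1p$, which gives the embedding $W^{1,2q/(q+1)}(\Sigma)\subset L^{2\theta p/(p-1)}(\Sigma)$. Using H\"older's inequality before and after it, we get for $t\in S_i$
\[
\int_\Sigma\mu|w|^{2\theta}\le C\Big(\int_\Sigma\lambda|\nabla w|^2+\|w\|_{L^1(\Sigma)}^2\Big)^\theta .
\]
We integrate in $t$ and use Jensen's inequality and $2\theta\le\frac d{d-1}$. This yields
\begin{equation}\label{eq:goodpoinc}
\int|w|^{2\theta}\big(1_\square+|\nabla\eta_0|_a^2\big)\le C\|\nabla w\|_{a,B_2}^{2\theta},
\end{equation}
which extends to $H(B_2)$ by Fatou's lemma. We define $\eta_z$ at all good sites by translation.

\step2{Holes} Call two sites $*$-adjacent if their distance is $1$. For a finite $*$-connected set $A$, let $\hat A$ be the union of $A$ and the finite nearest-neighbor components of its complement. The sites outside $\hat A$ that are $*$-adjacent to $A$ form a nearest-neighbor connected set \cite{Tim13}, which we call the boundary of $\hat A$.

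A site is bad with probability at most $CK/M_0$, and these events have a finite range of dependence. For $M_0=C(d)K$, counting connected sets shows that the $*$-cluster of bad sites containing a given site has at least $n$ elements with probability at most $e^{-n}$. The sets $\hat A$ arising from these clusters are nested or non-adjacent. We call the maximal ones \emph{holes}, and let $\mathcal C$ be the complement of their union. Then $\mathcal C$ consists of good sites and contains the boundary of each hole. Hence a lattice path between two sites of $\mathcal C$ can be rerouted within $\mathcal C$ along the boundaries of the holes that it meets.

Let $\mathsf d(y)$ be the diameter of the hole containing $y$, with $\mathsf d=0$ on $\mathcal C$. By a union bound it has an exponential tail, and so does
\[
N_z:=\max_y\big(100(1+\mathsf d(y))-\tfrac1{10}|y-z|\big).
\]

\step3{Construction} Let $z^*$ be the site of $\mathcal C$ nearest to $z$, with ties broken lexicographically. For nearest neighbors $y,y'$ we have $\int_{\square_{y'}}v-\int_{\square_y}v=\int b\cdot\nabla v$, with a tent-shaped field $|b|\le1$ supported in $\square_y\cup\square_{y'}$. Let $V_{z,i}$ be the sum of the fields $a^{-1}b$ along a rerouted path from $z^*$ to $(z+e_i)^*$, selected by a fixed translation-invariant rule.

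Put $S:=\sum_{y\in\mathcal C}\eta_y$ and $\chi_y:=\eta_y/\max(S,1)$ for $y\in\mathcal C$. The remainder $(1-S)_+$ vanishes on $\bigcup_{y\in\mathcal C}B_1(y)$, so its restriction to the cells of any one hole is Lipschitz. We divide this restriction equally among the sites $y$ of that hole to define $\chi_y$. Then $\sum_y\chi_y=1$ and $\supp\chi_y\subset B_{\mathsf d(y)+2}(y)$. Let $\gamma_{xy}$ be the unit flow along the lattice path from $x$ to $y$ that adjusts the coordinates in order, and set
\[
W_{z,i}:=\sum_{x,y\in\Z^d}\gamma_{xy}(z,z+e_i)\,\chi_x\nabla\chi_y .
\]
As $\sum_y\nabla\chi_y=0$, we have $\nabla If=\sum_{x,y}(f(y)-f(x))\chi_x\nabla\chi_y=WDf$. This proves (2).

The bound $1+\mathsf d(y)\le\frac1{100}N_z+\frac1{1000}|y-z|$ shows that only $x,y\in B_{N_z/20}(z)$ contribute to $W_{z,i}$, and that all supports and rerouted paths involved stay in $B^z$. This gives (1). Furthermore $|W_{z,i}|_a\le N_z^C\sum_y|\nabla\eta_y|_a$, where the sum runs over $y\in\mathcal C\cap B_{N_z/4}(z)$. For such $y$, a rerouted path to $z^*$ gives $|\int_{\square_y}v-[v](z)|\le N_z^C\|\nabla v\|_{a,B^z}$. Thus \eqref{eq:goodpoinc} implies \eqref{eq:poinc}. The other bounds in (3) hold because $m_z$ and $V_{z,i}$ are supported in the balls $B_2(y)$ around good sites. Finally, on $\Omega_\rho$ the objects with $|z|\le\rho$ do not change if bad sites outside $B_{2\rho}$ are ignored when the holes are formed. This proves (4).
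\end{proof}

\subsection{Auxiliary results on the coarse variables}

Since $\sum_zN_z^{-d-1}1_{B^z}\le C$, we have
\begin{equation}\label{eq:overlap}
\sum_zN_z^{-d-1}\|F\|_{a,B^z}^2\le C\|F\|_a^2,\qquad|WG|_a^2\le C\sum_z|G(z)|^2m_z .
\end{equation}
The first bound holds for any family of radii at least $1$, and its stationary form is $\E{N_0^{-d-1}\|F\|_{a,B^0}^2}\le C\nn F^2$. Here and below we use the identity $\E{\sum_yY(0,y)}=\E{\sum_yY(y,0)}$ for jointly stationary $Y$ without comment.

The function $Il_e-e\cdot x$ is stationary, so $U_e-We\in\mathbf P$. For bounded stationary $\psi$ we have $\E{(V\xi,\nabla\psi)_\square}=\xi\cdot\E{D[\psi]}=0$, so $V\xi\perp\mathbf P$. Since $[Il_e]-l_e$ is stationary and integrable, it follows that
\begin{equation}\label{eq:pair}
\E{(V\xi,We)_\square}=\E{(V\xi,U_e)_\square}=\xi\cdot e,\qquad\E{(We',U_e)_\square}=e'\cdot\ah e .
\end{equation}

We call a random variable $Y$ \emph{$R$-local} if
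\[
\big\|Y-\E{Y\mid a|_{B_\rho}}\big\|_k\le C_k\rho^{-k}\qquad\text{for all }k\ge2\text{ and }\rho\ge CR,
\]
with constants independent of $R$. The complement of $\Omega_\rho$ has probability at most $Ce^{-c\sqrt\rho}$. Hence a variable with $\|Y\|_k\le C_kR^C$ for all $k$ is $R$-local if, for each $\rho\ge CR$, it coincides on $\Omega_\rho$ with a function of $a|_{B_{3\rho}}$. Indeed, $Y$ then differs from a copy that is conditionally independent given $a|_{B_{3\rho}}$ with probability at most $Ce^{-c\sqrt\rho}$. In particular, powers of $N_0$ are $1$-local and $J(Q_r;e,\xi)$ is $r$-local. Sums of local fields are controlled by Lemma~\ref{lem:mom}.

Fix $P\ge4d$ larger than the finitely many exponents of $N$ that occur below. By Lemma~\ref{lem:mom}, the smallest integer $n_z\ge N_z$ such that $\sum_{y\in B_r(z)}N_y^P\le4^d\E{N_0^P}r^d$ for all $r\ge n_z$ has moments of all orders. So does its Lipschitz envelope $\hat N_z:=\max_y(n_y-\frac1{10}|y-z|)$. Since $\hat N_z$ and $\hat N_x$ are comparable when $|z-x|\le5\hat N_z$,
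\begin{equation}\label{eq:hatN}
\sum_{z:\,|z-x|\le5\hat N_z}N_z^P\hat N_z^{-d}\le C\qquad\text{for all }x\in\Z^d .
\end{equation}
This allows us to remove factors of $N$ without losing logarithms.

\begin{lemma}\label{lem:aux}
(1) For $k>2$ and stationary $f$ on $\Z^d$ we have $\E{N_0^Pf(0)^2}\le C\|f\|_2^2+C_k\|Df\|_k^2$.

(2) For each Lipschitz $w$ of compact support there is a finitely supported $f$ with
\[
|Df|_{\ell^2}+\|\nabla If\|_a\le C\|\nabla w\|_a,\qquad|f(z)-[w](z)|\le\hat N_z^C\|\nabla w\|_{a,B_{4\hat N_z}(z)} .
\]
\end{lemma}

\begin{proof}
(1) With sums over $B_{\hat N_0}$, we have $f(0)^2\le C\hat N_0^{-d}\sum f^2+C\hat N_0\sum|Df|^2$. Multiply by $N_0^P$ and take expectations, using \eqref{eq:hatN} for the first term and H\"older's inequality for the second.

(2) Let $f(z)$ be the mean over $B_{\hat N_z}(z)$ of the multilinear interpolation of $[w]$. The second bound follows from $|D[w](y)|\le N_y^C\|\nabla w\|_{a,B^y}$. As $\hat N$ is Lipschitz, the Cauchy--Schwarz inequality and \eqref{eq:overlap} give
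\[
|Df(z)|\le C\hat N_z^{-d}\sum_{y\in B_{2\hat N_z}(z)}|D[w](y)|\le C\hat N_z^{-d/2}\|\nabla w\|_{a,B_{4\hat N_z}(z)} .
\]
By \eqref{eq:hatN}, $\sum_zN_z^P|Df(z)|^2\le C\|\nabla w\|_a^2$. Together with \eqref{eq:overlap}, this proves the first bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sub}: A suboptimal rate}

\begin{proof}
We write $Z:=We-V\xi$, where always $|e|+|\xi|\le C$, and $\bar J_n(e,\xi):=\E{J(Q_{3^n};e,\xi)}$. All moments of $J(Q)\le|Q|^{-1}\|Z\|_{a,Q}^2$ are bounded uniformly in $Q$.

\step1{Basic properties} The restriction of a harmonic gradient to a subcube is harmonic. Hence, for a partition of $Q$ into cubes $Q''$,
\begin{equation}\label{eq:subadd}
\sum_{Q''}\|\Pi_QZ-\Pi_{Q''}Z\|_{a,Q''}^2=\sum_{Q''}|Q''|J(Q'')-|Q|J(Q).
\end{equation}
In particular $\bar J_n$ is nonincreasing in $n$. Since $We=\nabla Il_e$, we have
\begin{equation}\label{eq:dir}
\Pi_QWe=We-\nabla\vartheta_Q,\qquad\vartheta_Q\in H_0(Q),\qquad|\vartheta_Q|\le\operatorname{osc}_QIl_e,
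\end{equation}
by the maximum principle. For compactly supported $w$ we have $(V\xi,\nabla w)=\sum\xi\cdot D[w]=0$. Therefore
\begin{equation}\label{eq:neu}
(\Pi_QV\xi,\nabla w)_Q=(V\xi,\nabla w)_Q\qquad\text{for all }w\in H(Q).
\end{equation}
Taking $w=Il_\xi$ and using \eqref{eq:pair}, we find $\bar J_n(0,\xi)\ge c|\xi|^2$.

\step2{A Caccioppoli inequality with a defect} Let $Q=Q_R$ with $R$ a power of $3$. Call $Q$ \emph{regular} if $\sum_{z\in3Q}N_z^P\le4^d\E{N_0^P}|Q|$ and $\fint_Q\lambda^{-1}\le R^{\theta/2}$. This fails with probability at most $CR^{-c}$. Put $\mathsf g_{Q'}(F):=|Q'|^{-1}\big((Ve_j,F)_{Q'}\big)_{j\le d}$. We claim that for each $\eps>0$ there is $i\ge2$ such that, if $Q$ is regular and $R\ge C_\eps$, then $F:=\Pi_QZ$ satisfies
\begin{equation}\label{eq:cacc}
|Q|^{-1}\|F\|_{a,\frac13Q}^2\le\eps J(Q)+C_\eps\sum_{Q'}|\mathsf g_{Q'}(F)|^2+C_\eps R^{-c}.
\end{equation}
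Here $Q'$ runs over the partition of $\frac79Q$ into cubes of side $3^{-i}R$.

Regularity gives $N_z\le\sqrt R$ on $3Q$. By the Lipschitz bound on $N$, no $B^z$ with $z\notin3Q$ meets $Q$. Hence $\fint_Q|We|_a^2+|V\xi|_a^{2q}\le C$. Write $\Pi_QWe=\nabla v_1$ and $\Pi_QV\xi=\nabla v_2$, with $v_1,v_2$ of mean zero. By \eqref{eq:dir}, $|v_1|\le CR$. By Poincar\'e's inequality, $\fint_Q|v_2|\le CR^{1+\theta/4}$. With $t:=R^{1+\theta/2}$, the set $A:=\{|v_2|>t\}$ thus has measure at most $CR^{-\theta/4}|Q|$. Testing \eqref{eq:neu} with $v_2-T_tv_2$ gives $\|\nabla v_2\|_{a,A}\le\|V\xi\|_{a,A}$. Since $q>1$, the function $v:=v_1-T_tv_2$ satisfies
\begin{equation}\label{eq:trunc}
|v|\le Ct,\qquad\|F-\nabla v\|_{a,Q}^2\le CR^{-c}|Q|.
\end{equation}

Let $\zeta=I\zeta_0$, where $\zeta_0$ is a lattice cut-off for $\frac12Q$ in $\frac23Q$ with $|D\zeta_0|\le C/R$. For any $b\in\R$, testing $\nabla\cdot aF=0$ with $\zeta^2(v-b)$ gives
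\[
\|\zeta F\|_a\le\|F-\nabla v\|_{a,Q}+2\|(v-b)\nabla\zeta\|_a .
\]
By \eqref{eq:overlap}, \eqref{eq:poinc} and $|v|\le Ct$,
\[
\|(v-b)\nabla\zeta\|_a^2\le R^{-2}\sum_{z\in\frac79Q}N_z^C\Big(t^{2-2\theta}\|\nabla v\|_{a,B^z}^{2\theta}+|[v](z)-b|^2\Big).
\]
By H\"older's inequality and regularity, the first part is at most $CR^{-\theta}|Q|$. Define $s<2<s'$ by $\frac1s=\frac12+\frac1{4d}=1-\frac1{s'}$, and let $|\cdot|_s$ denote volume-normalized $\ell^s$ norms on $\frac79Q$. The second part is at most $C|Q|R^{-2}|[v]-b|_{s'}^2$, and likewise $|D[v]|_s\le C|Q|^{-1/2}\|\nabla v\|_{a,Q}$.

Given $\eps'>0$, for large $i$ every lattice function $f$ satisfies
\[
R^{-1}\inf_b|f-b|_{s'}\le\eps'|Df|_s+i\max_{Q'}\Big|\fint_{Q'}Df\Big| .
\]
Otherwise, interpolating and rescaling counterexamples with $i\to\infty$ would give a bounded sequence in $W^{1,s}$ whose gradients tend weakly to zero and which stays away from the constants in $L^{s'}$. This contradicts Rellich's theorem. We apply the inequality to $f=[v]$. The difference between $\fint_{Q'}D[v]$ and $\mathsf g_{Q'}(\nabla v)$ is at most $|Q'|^{-1}\sum N_z^C\|\nabla v\|_{a,B^z}$, summed over $\dist(z,\partial Q')\le\sqrt R$. By H\"older's inequality it is at most $C_iR^{-1/8}$. Replacing $\nabla v$ by $F$ with the help of \eqref{eq:trunc}, we obtain \eqref{eq:cacc}.

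\step3{Iteration} Fix $|e|\le1$. Let $\xi_n$ minimize $\bar J_n(e,\cdot)$, with minimum $E_n$. By Step~1, $|\xi_n|\le C$. Take $\xi=\xi_n$ and $R=3^{n+l}$ with $l>i$. Let $\tilde F:=\sum1_{Q''}\Pi_{Q''}Z$, summed over the partition of $Q$ into cubes of side $3^n$. By \eqref{eq:subadd},
\[
|Q|^{-1}\E{\|F-\tilde F\|_{a,Q}^2}\le E_n-E_{n+l}.
\]
The minimality of $\xi_n$ says that $\mathsf g_{Q''}(\tilde F)$ is centered. This variable has bounded moments, and its square is at most $CJ(Q'')$ if $Q''$ is regular. Its variance is therefore at most $C(E_n+3^{-cn})$. It is a translate of a $3^n$-local variable, so Lemma~\ref{lem:mom} gives
\[
\E{|\mathsf g_{Q'}(\tilde F)|^2}\le C3^{-(l-i)d}(E_n+3^{-cn}).
\]
If $Q$ is regular, then also $|\mathsf g_{Q'}(F-\tilde F)|^2\le C_i|Q|^{-1}\|F-\tilde F\|_{a,Q}^2$. Taking expectations in \eqref{eq:cacc}, we arrive at
\[
3^{-d}E_n=|Q|^{-1}\E{\|\tilde F\|_{a,\frac13Q}^2}\le(2\eps+C_\eps3^{-ld})E_n+C_\eps(E_n-E_{n+l})+C_\eps3^{-cn}.
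\]
We choose first $\eps$ and then $l$ so that the first term can be absorbed. It follows that $E_{n+l}\le(1-c)E_n+C3^{-cn}$, and so $E_n\le C3^{-cn}$.

\step4{Conclusion} We have $c|\xi_n-\xi_{n+1}|^2\le\bar J_{n+1}(e,\xi_n)-E_{n+1}\le E_n$. Thus $\xi_n$ converges geometrically to some $\xi_\infty$, and $\bar J_n(e,\xi_\infty)\le C3^{-cn}$. Since $U_{e'}$ is a harmonic gradient, $|\E{(We-V\xi_\infty,U_{e'})_\square}|\le C|e'|\bar J_n(e,\xi_\infty)^{1/2}\to0$. By \eqref{eq:pair}, $\xi_\infty=\ah e$. Finally, \eqref{eq:subadd} bounds $J(Q_r)$ by the average of $J$ over triadic subcubes of side comparable to $\sqrt r$. Lemma~\ref{lem:mom} then gives $\|J(Q_r;e,\ah e)\|_k\le Cr^{-c}+C_kr^{-d/4}$.
\end{proof}

\section{Sharp estimates for the corrector}

\subsection{Proof of Proposition \ref{prop:corr}: Bounded approximate correctors}

\begin{proof}
Throughout, $R$ and $\ell$ are dyadic, and $L$ and $r$ are triadic. Put $\pi_\gamma(R):=(\sum_{1\le\ell\le R}\ell^{2-2\gamma})^{1/2}$, so that $\pi$ is comparable to $\pi_{\min\{\beta_0,d/2\}}$.

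\step1{Massive correctors} The stationary $\psi\in H_\loc$ with $\nn{\nabla\psi}+\nn\psi_m<\infty$ form a Hilbert space. Let $\varphi_R$ attain
\[
\mathcal K(R)^2:=\min_\psi\ \nn{U-We-\nabla\psi}^2+R^{-2}\nn\psi_m^2 .
\]
As $U\perp\mathbf P$, almost surely
\begin{equation}\label{eq:massive}
(We+\nabla\varphi_R,\nabla w)+R^{-2}\int\varphi_Rw\,m=0
\end{equation}
for compactly supported Lipschitz $w$. By truncation, this extends to compactly supported $w\in H_\loc\cap L^2(m)$.

The mass $m$ is chosen so that this equation localizes. Let $\zeta:=\exp(-\frac cR(I|\cdot|-10N_0)_+)$. For small $c$, \eqref{eq:overlap} gives $|\nabla\zeta|_a^2\le\frac18R^{-2}\zeta^2m$. Moreover $\zeta=1$ on $B^0$, and $\zeta(x)\le\exp(-\frac cR(\frac12|x|-11N_0)_+)$. Testing \eqref{eq:massive} with $(\zeta-s)_+^2\varphi_R$ and letting $s\downarrow0$, we get
\begin{equation}\label{eq:crude}
\|\nabla\varphi_R\|_{a,B^0}^2+R^{-2}\int_{B^0}\varphi_R^2m\le C\int\zeta^2|We|_a^2 .
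\end{equation}
The right-hand side has $L^k$ norm at most $C_kR^d$.

Next let $w$ be the difference between $\varphi_R$ and the solution of \eqref{eq:massive} in $H_0(B_{\rho/2})\cap L^2(m)$. On $\Omega_\rho$, the latter solution is a function of $a|_{B_{3\rho}}$, and $\zeta\le s:=e^{-c\rho/(10R)}$ outside $B_{\rho/3}$. Testing the equation for $w$ with $(\zeta-s)_+^2w$ gives, on $\Omega_\rho$,
\[
(1-s)^2\|\nabla w\|_{a,B^0}^2\le s^2R^{-2}\int_{B_{\rho/2}}w^2m .
\]
The moments of the last integral are polynomial in $\rho\ge R$. Hence $(W_{0,i},\nabla\varphi_R)$ and $(V_{0,i},\nabla\varphi_R)$ are $R^{1+\eps}$-local for each $\eps>0$, with constants depending on $\eps$.

\step2{An initial decay} By \eqref{eq:pair} and \eqref{eq:neu}, the fields $\Pi_QWe-U$ and $\Pi_QV\ah e-U$ are orthogonal for $\E{(\cdot,\cdot)_Q}$. Hence $|Q|^{-1}\E{\|\Pi_QWe-U\|_{a,Q}^2}\le\E{J(Q;e,\ah e)}$. Take the competitor $\psi:=-r^{-d}\sum_y\vartheta_{Q_r(y)}$, with $\vartheta$ from \eqref{eq:dir}. Jensen's inequality and Proposition~\ref{prop:sub} give $\mathcal K(R)\le Cr^{-4\kappa}+Cr/R$. With $r$ comparable to $\sqrt R$, we obtain
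\begin{equation}\label{eq:hyp}
\mathcal K(R)\le CR^{-\alpha}\qquad\text{for all }R
\end{equation}
with $\alpha=2\kappa$. Consequently,
\[
U=We+\nabla\varphi_1+\sum_R\Psi_R,\qquad\Psi_R:=\nabla(\varphi_{2R}-\varphi_R).
\]
Interpolating between \eqref{eq:hyp} and the moments of \eqref{eq:crude}, we find $k_0>2$ for which this series converges in $L^{k_0}(\Omega)$. Thus
\begin{equation}\label{eq:meyers}
\big\|\,\|U\|_{a,B^0}\big\|_{k_0}\le C .
\end{equation}
In particular $D[u]$ and $\mathsf j$ belong to $L^k(\Omega)$ for $k<k_0$. In Steps 3--5 we assume \eqref{eq:hyp} for some $\alpha\in(0,1]$ and put $\gamma:=\min\{\alpha+\kappa,\frac d2\}$.

\step3{The commutator} For a vector field $F$, define $\Xi(F):\Z^d\to\R^d$ by
\[
\Xi(F)_i(z):=(W_{z,i},F)-\sum_j(\ah)_{ij}(V_{z,j},F).
\]
Then $\Xi(U)=\mathsf j-\ah D[u]$, which is centered by \eqref{eq:pair}. We claim that
\begin{equation}\label{eq:comm}
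\Big\|\fint_{Q_L}\Xi(U)\Big\|_2\le CL^{-\gamma}.
\end{equation}
We shall use that
\begin{equation}\label{eq:loss}
\|YX\|_2\le R^\eps\|X\|_2+C_\eps R^{-2d}\qquad\text{if }\|X\|_4\le CR^C\text{ and }\|Y\|_k\le C_k\text{ for all }k,
\end{equation}
which follows by splitting according to whether $|Y|\le R^\eps$.

Let $Q=Q_r$ with $r\le R$, let $|e'|\le1$, and put $Z:=We'-V\ah e'$. The difference between $e'\cdot\sum_{z\in Q}\Xi(\Psi_R)(z)$ and $(Z,\Psi_R)_Q$ involves only those $z$ for which $B^z$ meets $\partial Q$. It is therefore at most
\[
\sum_z(1+\dist(z,\partial Q))^{-d-1}N_z^C\|\Psi_R\|_{a,B^z},
\]
whose $L^2$ norm is at most $C_\eps r^{d-1}R^{\eps-\alpha}$ by \eqref{eq:loss}. Now let $\vartheta_Q$ correspond to $e'$. From \eqref{eq:dir}, \eqref{eq:neu} and \eqref{eq:massive},
\[
(Z,\Psi_R)_Q=(\Pi_QZ,\Psi_R)_Q+R^{-2}\int_Q\vartheta_Q\big(\varphi_R-\tfrac14\varphi_{2R}\big)m,\qquad|\vartheta_Q|\le C(r+N_0).
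\]
The Cauchy--Schwarz inequality, Proposition~\ref{prop:sub}, \eqref{eq:hyp} and \eqref{eq:loss} thus yield
\[
\Big\|\fint_{Q_r}\Xi(\Psi_R)\Big\|_2\le C_\eps R^{\eps-\alpha}\Big(\frac1r+r^{-4\kappa}+\frac rR\Big).
\]

We choose $r$ comparable to $\min\{L,R\}^{1/2}$ and partition $Q_L$ into cubes of side $r$. If $R>L$, we use the triangle inequality. If $R\le L$, we use Lemma~\ref{lem:mom} and the locality from Step~1. The same lemma applies to $\Xi(We+\nabla\varphi_1)$. After subtracting the expectation of each term, we obtain
\[
\Big\|\fint_{Q_L}\Xi(U)\Big\|_2\le CL^{-\frac d2}+C_\eps\sum_{R\le L}R^{\eps-\alpha-2\kappa}\Big(\frac{R^{1+\eps}}L\Big)^{\frac d2}+C_\eps\sum_{R>L}R^{\eps-\alpha}L^{-2\kappa}.
\]
For small $\eps$ this proves \eqref{eq:comm}.

\step4{Lattice potentials} The field $Y:=D[u]-e$ is curl-free, and $Y':=\mathsf j-\ah e$ is divergence-free since $D^*\mathsf j(z)=(\nabla\chi_z,U)=0$. Both are centered and square integrable. With $\mathsf R:=(R^{-2}-\Delta)^{-1}$, the identities \eqref{eq:pot} hold for
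\[
h:=\mathsf RD^*Y,\qquad\sigma_{kl}:=\mathsf R(D_lY_k'-D_kY_l'),\qquad G:=R^{-2}\mathsf RY,\qquad G':=R^{-2}\mathsf RY'.
\]
By ergodicity $G\to0$ in $L^2$ as $R\to\infty$, so $Y$ is a limit of gradients of stationary fields. Hence $\fint_{Q_L}Y$ and $\fint_{Q_L}Y'$ are orthogonal in $L^2(\Omega)$. As $\Xi(U)=Y'-\ah Y$, both averages obey the bound \eqref{eq:comm}. The spectral measures of $Y$ and $Y'$ therefore give mass at most $CL^{-2\gamma}$ to the frequencies $|\omega|\le1/L$. The symbols that produce $h,\sigma,RG,RG'$ are bounded by $C\min\{R,|\omega|^{-1}\}$. Summing over frequency shells,
\begin{equation}\label{eq:potgamma}
\|h\|_2+\|\sigma\|_2+R\|G\|_2+R\|G'\|_2\le C\pi_\gamma(R).
\end{equation}

The kernel of $R^{-2}\mathsf R$ is an exponential average of heat kernels. It is a probability kernel, and its gradient has $\ell^1$ norm at most $C/R$. By \eqref{eq:meyers}, $\|Dh\|_k+R\|DG\|_k\le C$ for some $k>2$. Lemma~\ref{lem:aux}(1) and \eqref{eq:overlap} now give
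\begin{equation}\label{eq:weighted}
\E{N_0^Ph(0)^2}^{1/2}+R\,\nn{WG}\le C\pi_\gamma(R).
\end{equation}

\step5{Level sets} The function $w:=u-I[u]+Ih$ is stationary, and $\nabla w=U-We-WG$. Set
\[
M(\ell):=\Big\langle\int_\square1_{|w|>\ell}\,m\Big\rangle=\Big\langle\int1_{|w|>\ell}\,m_0\Big\rangle\le C .
\]
The field $1_{|w|>\ell}\nabla w=\nabla(w-T_\ell w)$ lies in $\mathbf P$ and is therefore orthogonal to $U$. Since $|We|_a^2\le Cm$, this gives
\begin{equation}\label{eq:level}
\nn{1_{|w|>\ell}\nabla w}\le CM(\ell)^{1/2}+\nn{WG}.
\end{equation}
Let $\psi:=\min\{1,(|w|-\ell)_+/\ell\}$ and $X:=[|w|](0)$. If $X\le\ell/2$, then $[\psi](0)\le\frac12$, whereas $\psi=1$ on $\{|w|>2\ell\}$. Therefore \eqref{eq:poinc} yields
\[
M(2\ell)\le\E{N_0^C\|\nabla\psi\|_{a,B^0}^{2\theta}}+\E{N_0^C1_{X>\ell/2}} .
\]
Because $\theta<1$, H\"older's inequality bounds the first term by $C\nn{\nabla\psi}^{2\theta}$. By \eqref{eq:level}, this is at most $C\ell^{-2\theta}(M(\ell)+\nn{WG}^2)^\theta$. Young's inequality and $\frac\theta{1-\theta}=\beta_0$ lead to
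\[
M(2\ell)\le\tfrac18\big(M(\ell)+\nn{WG}^2\big)+C\ell^{-2\beta_0}+\E{N_0^C1_{X>\ell/2}} .
\]
We multiply by $4\ell^2$, sum over $1\le\ell\le R/2$, and absorb:
\[
\sum_{1\le\ell\le R}\ell^2M(\ell)\le CR^2\nn{WG}^2+C\pi_{\beta_0}(R)^2+\E{N_0^CX^2}.
\]
The site $0^*$ is good, so $X\le N_0^C\|U\|_{a,B_{5N_0}}+\sum_{|y|\le3N_0}|h(y)|$. By \eqref{eq:meyers} and \eqref{eq:weighted}, the whole right-hand side above is at most $C(\pi_\gamma+\pi_{\beta_0})(R)^2$.

Define $\tilde\varphi_R:=T_Rw$. Then $\nn{\tilde\varphi_R}_m^2\le C+4\sum_{1\le\ell\le R}\ell^2M(\ell)$ and $U-We-\nabla\tilde\varphi_R=WG+1_{|w|>R}\nabla w$. Using \eqref{eq:level} once more, we conclude that
\begin{equation}\label{eq:improve}
R\,\mathcal K(R)\le R\,\nn{U-We-\nabla\tilde\varphi_R}+\nn{\tilde\varphi_R}_m\le C(\pi_\gamma+\pi_{\beta_0})(R).
\end{equation}

\step6{Bootstrap} By \eqref{eq:improve}, if \eqref{eq:hyp} holds for $\alpha$, then it holds for every exponent below $\min\{\alpha+\kappa,\beta_0,1\}$. After finitely many rounds it holds for some $\alpha>\min\{\beta_0,1\}-\kappa$. Then $\gamma>\min\{\beta_0,1\}$ if $d\ge3$, and $\gamma=1$ if $d=2$. In all cases $\pi_\gamma+\pi_{\beta_0}\le C\pi$, so \eqref{eq:improve} and \eqref{eq:potgamma} are the asserted bounds.
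\end{proof}

\subsection{Proof of Corollary \ref{cor:growth}: Growth of the corrector}

\begin{proof}
By Poincar\'e's inequality in $L^1(B^z)$, every $v\in H_\loc$ satisfies
\begin{equation}\label{eq:L1}
\int_{\square_z}|v-[v](z)|\le N_z^C\Big(\int_{B^z}\lambda^{-1}\Big)^{\frac12}\|\nabla v\|_{a,B^z},
\end{equation}
and $\int_{B^z}\lambda^{-1}$ has moments of all orders below $q$. Hence $\E{\int_{\square_z}|\phi_e-([u]-l_e)(z)|}\le C$, where $\phi_e=u-e\cdot x$. The lattice function $[u]-l_e-h$ has gradient $G$. The first claim thus follows from \eqref{eq:potbound} and the lattice Poincar\'e inequality. If $\pi=1$, then $h$ has a weak limit point $h_\infty$ in $L^2(\Omega)$ as $R\to\infty$, and $Dh_\infty=D[u]-e$. Normalizing $u$ by $[u](0)=h_\infty(0)$ makes $\phi_e$ stationary and integrable.
\end{proof}

\section{The two-scale expansion}

In this section we use microscopic variables. Put $R:=1/\delta$, $v_0:=R\,\uh(\cdot/R)$ and $f_0:=-\nabla\cdot\ah\nabla v_0$. Let $\mathcal P_0$ be the $\|\cdot\|_a$-closure of $\nabla C_c^\infty$. Then
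\[
\Err_\delta=R^{-d/2}\|\nabla v-\partial_iv_0\,U_{e_i}\|_a ,
\]
where $\nabla v\in\mathcal P_0$ satisfies $(\nabla v,\nabla w)=\int f_0w$ for all compactly supported Lipschitz $w$.

\subsection{Proof of Theorem \ref{thm:rate}: The upper bound}

\begin{proof}
\emph{Step~1. Reductions.} We have $|\nabla^k\uh|\le C_g(1+|x|)^{1-d-k}$ for $k\le2$. A dyadic partition of unity gives $\uh=\sum_{j\ge0}2^{j(1-d)}\bar u_j(2^{-j}\cdot)$, with $\bar u_j$ supported in $B_1$ and bounded in $C^2$. The field whose norm is $\Err_\delta$ is linear in $\uh$, and it is continuous for the norm $(\int|\nabla\uh|^2(\lambda^{-1}+\sum_i|U_{e_i}|_a^2)(\frac\cdot\delta))^{1/2}$. The $j$th term contributes $2^{-jd/2}$ times the error for $\bar u_j$ at scale $2^{-j}\delta$. We may therefore assume that $v_0$ is supported in $B_R$, with $|\nabla v_0|\le1$ and $|\nabla^2v_0|\le1/R$. When Proposition~\ref{prop:corr} is applied, scales are rounded down to powers of $2$.

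Let $\zeta_i$ be the restriction of $\partial_iv_0$ to $\Z^d$. Let $\eta=I\eta'$, where $\eta'$ is a lattice cut-off for $B_{10(R+N_0)}$ in $B_{20(R+N_0)}$ with $|D\eta'|\le C/R$. By Lemma~\ref{lem:coarse}(1), $\eta=1$ on the support of $I\zeta_i$, and every $z$ with $B^z\cap\supp\eta\ne\emptyset$ lies in $\mathcal B:=B_{30(R+N_0)}$. We write $\mathcal N$ for nonnegative random variables whose moments are all bounded uniformly in $R$. For a stationary lattice field $X$, put $\overline X:=(R^{-d}\sum_{z\in\mathcal B}|X(z)|^2)^{1/2}$. Since $1_{\mathcal B}(z)\le CN_0^{d+1}(1+|z|/R)^{-d-1}$,
\begin{equation}\label{eq:bar}
\E{\mathcal N\overline X}\le C\|X\|_2 .
\end{equation}
We call a random quantity \emph{acceptable} if the mean of its absolute value is at most $C\pi(R)/R$.

On $\square_z$ we have $|I\zeta_i-\partial_iv_0|\le CN_z/R$. By \eqref{eq:meyers} and \eqref{eq:bar}, we may replace $\partial_iv_0\,U_{e_i}$ by $\Phi:=I\zeta_i\,U_{e_i}$ at an acceptable cost. Moreover,
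\begin{equation}\label{eq:split}
R^{-\frac d2}\|\nabla v-\Phi\|_a\le R^{-\frac d2}\dist(\Phi,\mathcal P_0)+\sup_wR^{-d}\Big|(\Phi,\nabla w)-\int f_0w\Big|,
\end{equation}
where $w$ runs over compactly supported Lipschitz functions with $\|\nabla w\|_a=R^{d/2}$.

\step2{Distance to gradients} Let $\tilde\varphi^i$ be the function $\tilde\varphi_R$ for $e=e_i$. The gradient of $Iv_0+I\zeta_i\,\tilde\varphi^i$ lies in $\mathcal P_0$. It differs from $\Phi$ by
\[
I\zeta_i\,(U_{e_i}-We_i-\nabla\tilde\varphi^i)-\tilde\varphi^i\,WD\zeta_i+\sum_z\big(I\zeta_i-D_iv_0(z)\big)W_{z,i}.
\]
We have $|WD\zeta_i|_a^2\le CR^{-2}m$, and $|I\zeta_i-D_iv_0(z)|\le CN_z/R$ on $B^z$. By \eqref{eq:approx} and \eqref{eq:bar}, the first term in \eqref{eq:split} is acceptable.

\step3{The coarse part of the test function}Given $w$, take $f$ from Lemma~\ref{lem:aux}(2), so that $|Df|_{\ell^2}\le CR^{d/2}$. In this step and the next, all upper bounds are random variables that do not depend on $w$. Fix $i$ and drop it from the notation. We have
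\[
\Big|(I\zeta\,U,\nabla If)-\sum_z\zeta\,\mathsf j\cdot Df\Big|\le R^{-1}\sum_{z\in\mathcal B}N_z^C\|U\|_{a,B^z}|Df(z)| .
\]
By \eqref{eq:pot} and the skew-symmetry of $\sigma$,
\[
\sum_z\zeta\,(\mathsf j-\ah e)\cdot Df=\sum_{z,k,l}\sigma_{kl}(z)D_l\zeta(z)D_kf(z+e_l)+\sum_z\zeta\,G'\cdot Df .
\]
After division by $R^d$, both right-hand sides are acceptable, by \eqref{eq:meyers} and \eqref{eq:potbound}. Summing over $i$, we are left with $\sum_z\ah\nabla v_0\cdot Df$. By the divergence theorem on each cell, this equals $\sum_zf(z)\int_{\square_z}f_0$ up to $CR^{d-1}$. Finally, $R^{-d}\sum_z\int_{\square_z}f_0\,(w-f(z))$ is acceptable by $|f_0|\le C/R$, \eqref{eq:L1}, Lemma~\ref{lem:aux}(2) and $q>1$. We have shown that $R^{-d}|(\Phi,\nabla If)-\int f_0w|$ has an acceptable bound.

\step4{The fine part of the test function} It remains to estimate $(I\zeta\,U,\nabla w')$ for $w':=w-If$. We have $\|\nabla w'\|_a\le CR^{d/2}$, but no useful bound on $w'$ in $L^2(m)$. Instead, \eqref{eq:poinc} and Lemma~\ref{lem:aux}(2) give $\int|w'|^{2\theta}m_z\le\hat N_z^C\|\nabla w\|_{a,B_{8\hat N_z}(z)}^{2\theta}$. We sum over $\mathcal B$ and use H\"older's inequality and \eqref{eq:overlap}. For $A_t:=\{|w'|>t\}\cap\supp\eta$ this yields
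\begin{equation}\label{eq:At}
R^{-d}\int_{A_t}m\le\mathcal Nt^{-2\theta}.
\end{equation}

We next show that $U$ has little energy on these sets. For $t\ge1$ and dyadic $\ell\le R$, let $\psi:=\eta\min\{1,(|w'|-t)_+/t\}$. Testing $\nabla\cdot aU=0$ with $\psi^2\tilde\varphi_\ell$ and using $|\tilde\varphi_\ell|\le\ell$, we find
\[
\|\psi U\|_a\le\|\psi(U-We-\nabla\tilde\varphi_\ell)\|_a+\|\psi We\|_a+2\ell\|\nabla\psi\|_a .
\]
Here $\|\psi We\|_a^2\le C\int_{A_t}m$ and $\|\nabla\psi\|_a\le t^{-1}\|\nabla w'\|_a+CR^{-1}(\int_{A_t}m)^{1/2}$. With $X_\ell(z):=\|U-We-\nabla\tilde\varphi_\ell\|_{a,\square_z}$, we obtain
\begin{equation}\label{eq:Ut}
R^{-d/2}\|\eta U\|_{a,A_{2t}}\le\mathcal NY_t,\qquad Y_t:=\overline{X_\ell}+t^{-\theta}+\frac\ell t .
\end{equation}
Let $\beta_1:=\min\{\beta,1\}$, and let $t_*$ be the largest power of $2$ not exceeding $R^{1+\beta_1}$. For $t\le t_*$, let $\ell=\ell(t)\le R$ be the largest power of $2$ not exceeding $t^{1/(1+\beta_1)}$. Then $t^{-\theta}+\ell/t\le2\ell^{-\beta_1}$. By \eqref{eq:approx} and \eqref{eq:bar}, $\E{\mathcal NY_t}\le C\pi(\ell)/\ell$.

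We integrate by parts only below the level $2t_*$:
\[
(I\zeta\,U,\nabla w')=-\big(U,T_{2t_*}(w')\,WD\zeta\big)+(I\zeta\,U,\nabla w')_{A_{2t_*}} .
\]
On $\supp\eta$ we have $|T_{2t_*}w'|\le2+\sum_t4t\,1_{A_{2t}}$, summed over dyadic $t\in[1,t_*]$. The Cauchy--Schwarz inequality, \eqref{eq:At} and \eqref{eq:Ut} now give
\[
\Big\langle\sup_wR^{-d}|(I\zeta\,U,\nabla w')|\Big\rangle\le\frac CR\Big(1+\sum_{t\le t_*}t^{1-\theta}\frac{\pi(\ell)}\ell+\pi(R)\Big).
\]
The factor $t^{1-\theta}$ is comparable to $\ell^{(1+\beta_1)/(1+\beta_0)}$. If $\beta>1$, this exponent is less than $1$, and the sum is bounded. If $\beta\le1$, it equals $1$, and the sum is at most $C\sum_{\ell\le R}\pi(\ell)$. This is at most $CR^{1-\beta}$ for $\beta<1$ and at most $C\log^{3/2}R$ for $\beta=1$. Together with Steps 2 and 3, this bounds \eqref{eq:split} and proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}: Insulated fibers}

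\begin{proof}
Let $n:=d-1$, write $x=(x',x_d)$, and denote balls in $\R^n$ by $B'$.

\step1{The effect of one fiber} Let $a=a(x')$ be a periodic admissible scalar field. Suppose that $a=\Lambda\ge1$ on $B_\rho'(y)$ and $a=\tau\le1$ on $B_{2\rho}'(y)\setminus B_\rho'(y)$, where $B_{2\rho}'(y)$ lies in the unit cell. Put
\[
b:=\Lambda\rho^n,\qquad\mathcal R:=\rho\,(\Lambda/\tau)^{1/2}.
\]
We claim that
\begin{equation}\label{eq:fiber}
\Err_\delta(g)\ge c_gb^{1/2}-C_g\delta\qquad\text{whenever }C_g\le R=1/\delta\le\mathcal R .
\end{equation}
Let $\psi(x')$ be a Lipschitz cut-off for $B_\rho'(y)$ in $B_{2\rho}'(y)$ with $|\nabla\psi|\le C/\rho$. Then $\int a\psi\,dx'$ and $\int a\psi^2dx'$ are comparable to $b$, while $\int a|\nabla\psi|^2dx'\le Cb\,\mathcal R^{-2}$.

Since $\nabla\uh\in L^2$ is nonzero, $\partial_d^2\uh\not\equiv0$. We can thus choose $\zeta\in C_c^\infty$ with $\int\zeta\,\partial_d^2\uh\ge1$. Finitely many choices of $\zeta$ cover the compact set of matrices $c\le\ah\le C$, so constants depending on $\zeta$ are of the form $C_g$. Consider the test function
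\[
w(x):=R\sum_{j\in\Z^n}\psi(x'-j)\,\zeta\Big(\frac{y+j}R,\frac{x_d}R\Big).
\]
For $R\le\mathcal R$ it satisfies $\|\nabla w\|_a^2\le C_gbR^d$.

As $a$ does not depend on $x_d$, we have $U_{e_d}=e_d$, and for $i<d$ the field $U_{e_i}$ is horizontal and independent of $x_d$. An integration by parts in $x_d$ and a Riemann sum give, for large $R$,
\[
-(\partial_dv_0\,e_d,\nabla w)=\int a\,\partial_d^2v_0\,w\ge cbR^d .
\]
For $i<d$ we have $\int aU_{e_i}\cdot\nabla\psi\,dx'=0$. On each tube we may therefore subtract from $\partial_iv_0$ its value on the axis, which gives $|(\partial_iv_0\,U_{e_i},\nabla w)|\le C_gR^{d/2-1}\|\nabla w\|_a$. Poincar\'e's inequality on the tubes gives
\[
\Big|\int f_0w\Big|\le\frac{C_g}R\int|\nabla w|\le C_gR^{d/2-1}\|\nabla w\|_a .
\]
Pairing $\nabla v-\partial_iv_0\,U_{e_i}$ with $\nabla w$ proves \eqref{eq:fiber}.

\step2{Choice of the parameters} Take $\Lambda=\rho^{-n/p}$ and $\tau=\rho^{n/q}$, and let $a=1$ on the rest of the cell. Then $\int_\square a^p+a^{-q}\le K_0(d)$, and
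\[
\mathcal R=\rho^{-\frac n2(\frac1p+\frac1q-\frac2n)},\qquad b^{1/2}=\rho^{\frac n2(1-\frac1p)}=\mathcal R^{-\beta}.
\]
Choosing $\rho$ so that $\mathcal R=1/\delta$ proves the first assertion, because $\beta<1$.

For the second, place in the unit cell disjoint fibers indexed by $k\ge k_1$, with $k_1$ large and
\[
\rho_k=2^{-k},\qquad\Lambda_k=k^{-2}\rho_k^{-n/p},\qquad\tau_k=k^2\rho_k^{n/q}.
\]
Again $\int_\square a^p+a^{-q}\le K_0(d)$. Now $b_k^{1/2}=k^{-1-2\beta}\mathcal R_k^{-\beta}$, and $\mathcal R_k$ grows geometrically. The smallest $k$ with $\mathcal R_k\ge1/\delta$ satisfies $\mathcal R_k\le C/\delta$ and $k\le C|\log\delta|$. We apply \eqref{eq:fiber} to this fiber.
\end{proof}

\begin{remark}\label{rem:noreg}
The last field is admissible, with $\mathcal R_k\to\infty$, whenever $\frac1p+\frac1q>\frac2{d-1}$, also if $\beta>1$. Fix $1\le r<R$, and let $v_k$ be $a$-harmonic in $B_R$ with boundary values $x_d\psi_k(x')$. Since $\nabla\cdot(a\psi_ke_d)=0$,
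\[
\|\nabla v_k-\psi_ke_d\|_{a,B_R}\le R\|\nabla\psi_k\|_{a,B_R}=o(b_k^{1/2})\qquad\text{as }k\to\infty .
\]
Hence $\fint_{B_r}|\nabla v_k|_a^2\big/\fint_{B_R}|\nabla v_k|_a^2\to(R/r)^{d-1}$. This field has no finite minimal radius for the mean-value property. If $\beta>1$, it nevertheless homogenizes at the rate $\delta$.
\end{remark}

\appendix
\section{An auxiliary moment inequality}

For finitely supported $f:\Z^d\to\R$, let $|f|_{(R)}^2:=\sum_Q(\sum_{z\in Q}|f(z)|)^2$, where $Q$ runs over a tiling of $\R^d$ by cubes of side $R\ge1$. Up to a constant factor, this does not depend on the tiling.

\begin{lemma}\label{lem:mom}
Let $Y$ be a stationary lattice field such that $Y(0)$ is $R$-local. Then, for $k\ge2$,
\[
\Big\|\sum_zf(z)\big(Y(z)-\E Y\big)\Big\|_k\le C_k|f|_{(R)}\big(\|Y\|_k+R^{-2d}\big).
\]
\end{lemma}

\begin{proof}
First let $X$ be stationary and centered, with $X(0)$ a function of $a|_{B_\rho}$ for some $\rho\ge1$. The sums of $fX$ over the cubes of a tiling of side $\rho$ split into $C(d)$ families of independent variables. The inequalities of Marcinkiewicz--Zygmund and Minkowski give $\|\sum fX\|_k\le C_k|f|_{(\rho)}\|X\|_k$.

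Now let $Y_j$ be the stationary field with $Y_j(0)=\E{Y(0)\mid a|_{B_{C2^jR}}}$. We apply the previous bound to $Y_0-\E Y$ and to each $Y_{j+1}-Y_j$. Since $|f|_{(C2^jR)}\le C2^{jd/2}|f|_{(R)}$ and $\|Y_{j+1}-Y_j\|_k\le C_k(2^jR)^{-2d}$, summation over $j$ proves the claim.
\end{proof}

\end{document}
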